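\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the double interaction principle\\ for the Lorentz force equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bereanu and Costea obtained two periodic solutions of the Lorentz force equation from one condition on the electromagnetic potential at infinity and another around the origin. We give a short, self-contained proof of their theorem. A loop is moved towards the motion produced by the Lorentz force evaluated along that loop. This lowers the Poincar\'e action, and one explicit step of this kind is the only deformation needed. Apart from calculus, the proof uses the theorems of Arzel\`a--Ascoli and Brouwer. We also show that the condition $W(0,\cdot)=W(T,\cdot)$ on the magnetic potential, which the original statement leaves out, is needed to pass from critical points to periodic solutions.
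\end{abstract}

\section{Introduction}

\subsection{The Lorentz force equation and its action}

The Feynman Lectures describe the relativistic motion of a charge in two ways: by the Lorentz force law \cite[Chapter 26]{Fey} and by the principle of least action \cite[Chapter 19]{Fey}. We shall use the first description to produce directions of descent for the second.

Fix $T>0$, and let $V:[0,T]\times\RR^3\to\RR$ and $W:[0,T]\times\RR^3\to\RR^3$ be of class $C^1$. These are the electric and magnetic potentials, with fields
$$
E=-\nabla_\xi V-\partial_tW,\qquad B=\operatorname{curl}_\xi W .
$$
The \emph{Lorentz force equation} is
\begin{equation}\label{LFE}
\left(\frac{u'}{\sqrt{1-|u'|^2}}\right)'=E(t,u)+u'\times B(t,u).
\end{equation}
Solutions are functions $u\in C^2([0,T];\RR^3)$ with $|u'|<1$. A solution is \emph{$T$-periodic} if $u(0)=u(T)$ and $u'(0)=u'(T)$.

The \emph{Poincar\'e action} $\F=\phi+\psi$ is defined on the convex set
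$$
K=\{u\in W^{1,\infty}(0,T;\RR^3):\ u(0)=u(T),\ \|u'\|_\infty\le1\}
$$
by
$$
\phi(u)=\int_0^T[W(t,u)\cdot u'-V(t,u)]\,dt,\qquad
\psi(u)=\int_0^T\Big[1-\sqrt{1-|u'|^2}\Big]dt .
$$
We write $\bar u$ for the mean value of $u$, and identify points of $\RR^3$ with constant loops. As in \cite{Szu,ABT,BC}, a loop $u\in K$ is a \emph{critical point} of $\F$ if
$$
\phi'(u)(v-u)+\psi(v)-\psi(u)\ge0\qquad\text{for all }v\in K .
$$
The boundary conditions associated with $\F$ ask that the position and the canonical momentum return to their initial values:
\begin{equation}\label{NBC}
u(0)=u(T),\qquad \left[\frac{u'}{\sqrt{1-|u'|^2}}+W(t,u)\right]_{t=0}^{t=T}=0 .
\end{equation}
When $W(0,\cdot)=W(T,\cdot)$, they say exactly that $u$ is $T$-periodic.

\subsection{Related results: periodic solutions by variational methods}

Szulkin \cite{Szu} developed minimax theory for sums of a $C^1$ functional and a convex one. Bereanu, Jebelean and Mawhin \cite{BJM} applied it to relativistic operators. Arcoya, Bereanu and Torres \cite{ABT} built the critical point theory of the Poincar\'e action in $W^{1,\infty}$ under a weak Palais--Smale condition, and obtained solutions of minimum, mountain pass and saddle point type. Further mountain pass results are in \cite{Ber}.

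Bereanu and P\^irvuceanu \cite{BP} and Garz\'on and L\'opez-Mart\'inez \cite{GL} work in $H^1$ and smooth the action by the Ekeland--Lasry regularization. That method requires the action to become convex when a multiple of the squared norm is added, which need not happen for $C^1$ potentials.

The theorem considered here is due to Bereanu and Costea \cite{BC}, whose proof is the only one we know. It rests on a new minimax theorem for Schechter's double linking pairs. The deformations must then be homeomorphisms of the whole space of Lipschitz loops, some lowering the action and others raising it. Their construction, from local descent directions, partitions of unity and an iteration, takes up the longest section of \cite{BC}.

\subsection{Main result: the double interaction principle}

Set
$$
\Gamma_T=\{\xi\in\RR^3:|\xi|\le T/4\},\qquad
\Gamma_R=\{\xi\in\RR^3:R-1-T/2\le|\xi|\le R\}.
$$
The hypotheses of \cite{BC} are the following.
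\begin{description}
\item[$(\mathcal A_\infty)$] As $|\bar u|\to\infty$ with $u\in K$,
$$\left|\int_0^TV(t,u)\,dt\right|-\int_0^T|W(t,u)|\,dt\to+\infty .$$
\item[$(\mathcal A_0^1)$] For some $R>r>T/4$ with $R>1+T/2$,
$$T\max_{[0,T]\times(\Gamma_T\cup\Gamma_R)}(V+|W|)<\min_{|\xi|=r}\int_0^TV(t,\xi)\,dt .$$
\item[$(\mathcal A_0^2)$] For some $R>1+T/2$ and $\xi_0\in\RR^3$ with $|\xi_0|>R$,
$$T\max_{[0,T]\times\Gamma_R}(V+|W|)<\min_{\xi\in\{0,\xi_0\}}\int_0^TV(t,\xi)\,dt .$$
\end{description}

\begin{theorem}[Double interaction principle]\label{main}
Let $(V,W)$ be of class $C^1$ and satisfy $(\mathcal A_\infty)$ and one of $(\mathcal A_0^1)$, $(\mathcal A_0^2)$. Then $\F$ has two critical points with different actions, both of which solve \eqref{LFE}--\eqref{NBC}. In particular, if $W(0,\cdot)=W(T,\cdot)$, the Lorentz force equation has at least two $T$-periodic solutions.
\end{theorem}

This is \cite[Theorem 1.2]{BC} with one necessary correction. There the two critical points are asserted to be $T$-periodic solutions without assuming $W(0,\cdot)=W(T,\cdot)$. Example \ref{ex} shows that without this condition there may be no $T$-periodic solution at all. The two critical points are obtained here, as in \cite{BC}, for every $W$.

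\subsection{Strategy of the proof}

The two solutions come from the following statement, which we prove from scratch in place of the double linking theorem of \cite{BC}. Throughout, $K$ carries the metric induced by the $H^1$ norm
$$
\|w\|^2=|w(0)|^2+\int_0^T|w'|^2dt .
$$

\begin{theorem}[Minimax theorem]\label{minimax}
Let $(V,W)$ be of class $C^1$, and assume the compactness condition
\begin{description}
\item[$(C)$] $\{u\in K:|\F(u)|\le M\}$ is bounded for every $M>0$.
\end{description}
Let $m\in\RR$ and $\rho>0$, let $A\subset Q\subset\RR^3$ be compact sets, and put
$$
\G=\{\gamma\in C(Q,K):\gamma(\xi)=\xi\text{ for all }\xi\in A\}.
$$
Assume the separation properties
\begin{description}
\item[$(S_1)$] $\F<m$ on $A$, and $A$ contains a point $\xi$ with $|\xi|<\rho$;
\item[$(S_2)$] $\F(u)\ge m$ for all $u\in K$ with $|\bar u|=\rho$;
\item[$(S_3)$] $\max_Q\F\circ\gamma\ge m$ for all $\gamma\in\G$.
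\end{description}
Then the numbers
$$
d=\inf\{\F(u):u\in K,\ |\bar u|<\rho\},\qquad c=\inf_{\gamma\in\G}\max_Q\F\circ\gamma
$$
satisfy $d<m\le c$, and each is the action of a critical point that solves \eqref{LFE}--\eqref{NBC}.
\end{theorem}

Given a loop $u$, we freeze the right-hand side of \eqref{LFE} along $u$ and integrate twice, choosing the constants so as to obtain another loop $Pu$. The map $P:K\to K$ is continuous and compact, and its fixed points are solutions. The main observation is that, in the direction $Pu-u$, the action decreases at a rate of at least $\frac12\|Pu-u\|^2$. Since $K$ is convex, the formula $u\mapsto u+s(u)(Pu-u)$, with an explicit step $s(u)$, is already a suitable deformation. The same operator therefore provides the deformation, the compactness and the regularity of the solutions.

Several ingredients have earlier sources. The map $P$ is a variant of the fixed point operators used with degree theory by Man\'asevich and Mawhin \cite{MM} and Bereanu and Mawhin \cite{BM}; for degree methods applied to \eqref{LFE}, see \cite{GT}. The loop $Pu$ minimizes $v\mapsto\psi(v)+\phi'(u)v+\frac12|v(0)-u(0)|^2$ on $K$, so moving towards it is a descent step of the kind studied by Mine and Fukushima \cite{MF}. Bartsch and Liu \cite{BL} used a compact solution operator as a pseudo-gradient for the $p$-Laplacian. The level $c$ is the classical mountain pass or saddle point level \cite{Rab}. Finally, the elementary estimates \eqref{osc}, \eqref{proper} and \eqref{barrier} below follow \cite{BC}. Our contribution is to combine these ideas into a direct proof. No result of the papers just cited is used.

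Section \ref{sec:P} constructs $P$. Section \ref{sec:main} derives Theorem \ref{main} from Theorem \ref{minimax}, and Section \ref{sec:ex} contains the example. Sections \ref{sec:def} and \ref{sec:mm} prove Theorem \ref{minimax}.

\section{Qualitative properties of the action}\label{sec:P}

Extending $u\in K$ periodically, we find
\begin{equation}\label{osc}
|u(t)-\bar u|\le\frac1T\int_{-T/2}^{T/2}|u(t)-u(t+s)|\,ds\le\frac1T\int_{-T/2}^{T/2}|s|\,ds=\frac T4 .
\end{equation}
So a subset of $K$ is bounded exactly when its mean values are bounded, and $\F$ is bounded on such a set. Convergence in $K$ implies uniform convergence of the loops and $L^2$ convergence of their derivatives. Hence $\F$ and $u\mapsto\bar u$ are continuous on $K$.

Let $L(z)=1-\sqrt{1-|z|^2}$. On the open unit ball, the Hessian of $L$ is at least the identity, and $\nabla L(z)=z/\sqrt{1-|z|^2}$ has the smooth inverse $\Phi(p)=p/\sqrt{1+|p|^2}$. Therefore $\psi$ is convex and
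\begin{equation}\label{conv}
L(z)\ge L(\Phi(p))+p\cdot(z-\Phi(p))+\tfrac12|z-\Phi(p)|^2\qquad(|z|\le1,\ p\in\RR^3).
\end{equation}
Denote the Lorentz force along $u\in K$ by
$$
f_u=E(t,u)+u'\times B(t,u)\in L^\infty(0,T;\RR^3).
$$

\begin{lemma}\label{operator}
For each $u\in K$ there is a unique Lipschitz function $p_u:[0,T]\to\RR^3$ with
$$
p_u'=f_u,\qquad\int_0^T\Phi(p_u)\,dt=0 .
$$
The formulas
$$
a_u=\big[p_u+W(t,u)\big]_{t=0}^{t=T},\qquad (Pu)(t)=u(0)-a_u+\int_0^t\Phi(p_u(s))\,ds
$$
define a continuous map $P:K\to K$ that sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
Let $q(t)=\int_0^tf_u\,ds$. The function $\zeta\mapsto\int_0^T\sqrt{1+|\zeta+q(t)|^2}\,dt$ is smooth, strictly convex and coercive on $\RR^3$. Its gradient $\int_0^T\Phi(\zeta+q)\,dt$ therefore has exactly one zero. This gives $p_u=\zeta+q$, and clearly $Pu\in K$. If $|f_u|\le M$, then $|p_u(0)|\le MT$. Otherwise $p_u(t)\cdot p_u(0)>0$ for all $t$, and $\Phi(p_u)$ could not have mean zero.

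Let $(u_n)$ be bounded in $K$. Then $(f_{u_n})$ is bounded in $L^\infty$, so the $p_{u_n}$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence $p_{u_n}\to p$ uniformly and the bounded vectors $u_n(0)-a_{u_n}$ converge. Along it $Pu_n$ converges in $C^1$, hence in $K$. This proves compactness.

If moreover $u_n\to u$ in $K$, then $f_{u_n}\to f_u$ in $L^2$. Hence $p'=f_u$ and $\int_0^T\Phi(p)\,dt=0$, so $p=p_u$ and the limit of $Pu_n$ is $Pu$. This applies to every subsequence of $(u_n)$, so $P$ is continuous.
\end{proof}

\begin{lemma}\label{descent}
The map $P$ has the following properties.
\begin{description}
\item[$(i)$] If $Pu=u$, then $u$ solves \eqref{LFE}--\eqref{NBC} and is a critical point of $\F$.
\item[$(ii)$] For every bounded set $\Sigma\subset K$ and every $\varepsilon>0$ there is $\tau\in(0,1]$ such that
$$
\F\big(u+s(Pu-u)\big)\le\F(u)-\tfrac s2\|Pu-u\|^2+\varepsilon s\qquad(u\in\Sigma,\ 0\le s\le\tau).
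$$
\end{description}
\end{lemma}

\begin{proof}
Let $u\in K$, and let $w$ be Lipschitz with $w(0)=w(T)$. Differentiating under the integral sign gives
\begin{equation}\label{dphi}
\phi'(u)w=\int_0^T\big[(D_\xi W(t,u)w)\cdot u'+W(t,u)\cdot w'-\nabla_\xi V(t,u)\cdot w\big]dt .
\end{equation}
Integrate the middle term by parts and use $(D_\xi W^{\top}-D_\xi W)u'=u'\times B$. Then integrate by parts again, using $f_u=p_u'$. The result is
\begin{equation}\label{parts}
\phi'(u)w=\big[W(t,u)\cdot w\big]_0^T+\int_0^Tf_u\cdot w\,dt=a_u\cdot w(0)-\int_0^Tp_u\cdot w'\,dt .
\end{equation}

$(i)$ If $Pu=u$, then $a_u=0$ and $u'=\Phi(p_u)$. Thus $u\in C^1$, $|u'|<1$ and $p_u=u'/\sqrt{1-|u'|^2}$. Now $f_u$ is continuous, so $p_u\in C^1$ and $u\in C^2$. The equation $p_u'=f_u$ is \eqref{LFE}, and $a_u=0$ gives \eqref{NBC}. By \eqref{conv} and \eqref{parts}, every $v\in K$ satisfies
$$
\psi(v)-\psi(u)\ge\int_0^Tp_u\cdot(v'-u')\,dt=-\phi'(u)(v-u).
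$$

$(ii)$ Put $w=Pu-u$, so that $w(0)=-a_u$ and $w'=\Phi(p_u)-u'$. Taking $z=u'$ and $p=p_u$ in \eqref{conv} gives
$$
\psi(Pu)-\psi(u)\le\int_0^Tp_u\cdot w'\,dt-\frac12\int_0^T|w'|^2dt .
$$
When we add \eqref{parts}, the integrals containing $p_u$ cancel:
$$
\phi'(u)w+\psi(Pu)-\psi(u)\le-|w(0)|^2-\frac12\int_0^T|w'|^2dt\le-\frac12\|w\|^2 .
$$
By convexity of $\psi$, it follows that for $0\le s\le1$,
$$
\F(u+sw)-\F(u)\le-\frac s2\|w\|^2+\int_0^s\big[\phi'(u+\sigma w)w-\phi'(u)w\big]d\sigma .
$$
For $u\in\Sigma$, the functions $u,u',w,w'$ are uniformly bounded, by Lemma \ref{operator}. Also $W$, $D_\xi W$ and $\nabla_\xi V$ are uniformly continuous on compact sets. So by \eqref{dphi} the last integrand tends to $0$ as $\sigma\to0$, uniformly in $u\in\Sigma$. Choose $\tau\in(0,1]$ so that it is at most $\varepsilon$ for $\sigma\le\tau$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

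\begin{lemma}\label{geometry}
Condition $(\mathcal A_\infty)$ implies $(C)$. Each of $(\mathcal A_0^1)$ and $(\mathcal A_0^2)$ implies $(S_1)$--$(S_3)$ for suitable $m$, $\rho$, $A$ and $Q$.
\end{lemma}

\begin{proof}
On $K$ we have $0\le\psi\le T$ and $|W(t,u)\cdot u'|\le|W(t,u)|$. Hence
\begin{equation}\label{proper}
|\F(u)|\ge\left|\int_0^TV(t,u)\,dt\right|-\int_0^T|W(t,u)|\,dt-T,
\end{equation}
which proves the first assertion.

For the second, let $\Gamma=\Gamma_T\cup\Gamma_R$ under $(\mathcal A_0^1)$ and $\Gamma=\Gamma_R$ under $(\mathcal A_0^2)$. Put
$$
m=-T\max_{[0,T]\times\Gamma}(V+|W|),\qquad\rho=R-\frac T4>0 .
$$
The same two bounds show that
\begin{equation}\label{barrier}
\F(u)\ge m\qquad\text{whenever }u\in K\text{ takes its values in }\Gamma .
\end{equation}
If $|\bar u|=\rho$, then $R-T/2\le|u(t)|\le R$ by \eqref{osc}, so $(S_2)$ holds. Note also that $\F(\xi)=-\int_0^TV(t,\xi)\,dt$ for constant loops.

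\smallskip
\noindent\textsc{Case} $(\mathcal A_0^1)$. Let $Q$ be the ball $|\xi|\le r$ and $A$ its boundary. The hypothesis says that $\F<m$ on $A$, so $A$ misses $\Gamma_R$ by \eqref{barrier}. Since $r<R$, this forces $r<R-1-T/2<\rho$, and $(S_1)$ holds.

For $\gamma\in\G$, the mean value $\xi\mapsto\overline{\gamma(\xi)}$ is a continuous map $Q\to\RR^3$ that is the identity on $A$. By Brouwer's theorem (a ball does not retract onto its boundary), it vanishes at some $\xi$. By \eqref{osc} the loop $\gamma(\xi)$ takes its values in $\Gamma_T$, and \eqref{barrier} gives $(S_3)$.

\smallskip
\noindent\textsc{Case} $(\mathcal A_0^2)$. Let $Q$ be the segment $[0,\xi_0]$ and $A=\{0,\xi_0\}$. The hypothesis gives $(S_1)$. For $\gamma\in\G$, the continuous function $\xi\mapsto|\overline{\gamma(\xi)}|$ takes the values $0$ and $|\xi_0|>\rho$, hence also the value $\rho$. So $(S_3)$ follows from $(S_2)$.
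\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{geometry}, Theorem \ref{minimax} applies. It gives two critical points that solve \eqref{LFE}--\eqref{NBC} and have actions $d<c$. If $W(0,\cdot)=W(T,\cdot)$, then \eqref{NBC} and the injectivity of $z\mapsto z/\sqrt{1-|z|^2}$ give $u'(0)=u'(T)$ for both.
\end{proof}

\section{An example}\label{sec:ex}

This section is not needed for the proof. It shows that the last assertion of Theorem \ref{main} can fail when $W(0,\cdot)\ne W(T,\cdot)$.

\begin{example}\label{ex}
Let $r=6T$ and $R=1+16T$. Choose $g\in C^1([0,\infty))$ with $|g'|\le\frac12$, with $g(s)\to+\infty$ as $s\to\infty$, and with
$$
g=0\ \text{ on }[0,T/4],\qquad g(r)=2T,\qquad g=-2T\ \text{ on }[31T/2,R].
$$
This is possible because the two transitions require average slopes $8/23$ and $-8/19$. For a unit vector $e$, put
$$
V(t,\xi)=g(|\xi|),\qquad W(t,\xi)=te .
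$$
Then $(\mathcal A_\infty)$, $(\mathcal A_0^1)$ and $(\mathcal A_0^2)$ all hold, but \eqref{LFE} has no $T$-periodic solution.
\end{example}

\begin{proof}
Since $|W|\le T$ and $V\to+\infty$ as $|\xi|\to\infty$, condition $(\mathcal A_\infty)$ follows from \eqref{osc}. Condition $(\mathcal A_0^1)$ reads $T^2<2T^2$. Condition $(\mathcal A_0^2)$ reads $-T^2<0$ once $|\xi_0|$ is large.

On the other hand, $B=0$ and $E=-\nabla_\xi V-e$. So the momentum $p=u'/\sqrt{1-|u'|^2}$ of any solution satisfies $e\cdot p'\le-\frac12$. Hence $p(T)\ne p(0)$, and $u'(T)\ne u'(0)$.
\end{proof}

\section{A one-step deformation for the action}\label{sec:def}

\begin{lemma}\label{deformation}
Assume $(C)$. Let $b\in\RR$ and $\varepsilon_0>0$, and suppose that no fixed point of $P$ has action $b$. Then there are $\delta>0$ and a continuous map $\eta:K\to K$ such that:
\begin{description}
\item[$(i)$] $\eta(u)=u$ if $|\F(u)-b|\ge\varepsilon_0$;
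\item[$(ii)$] $\F\le\F(u)$ on the segment from $u$ to $\eta(u)$;
\item[$(iii)$] $\F(\eta(u))\le b-\delta$ if $\F(u)\le b+\delta$.
\end{description}
\end{lemma}

\begin{proof}
There is $\varepsilon\in(0,\varepsilon_0]$ such that
$$
\|Pu-u\|^2\ge4\varepsilon\qquad\text{on }\Sigma=\{u\in K:|\F(u)-b|\le\varepsilon\}.
$$
Otherwise some sequence satisfies $\F(u_n)\to b$ and $\|Pu_n-u_n\|\to0$. It is bounded by $(C)$, so along a subsequence $Pu_n\to u\in K$ by Lemma \ref{operator}. Then also $u_n\to u$. By continuity $Pu=u$ and $\F(u)=b$, a contradiction.

The set $\Sigma$ is bounded by $(C)$, so Lemma \ref{descent}$(ii)$ gives $\tau\in(0,1]$ with
\begin{equation}\label{drop}
\F\big(u+s(Pu-u)\big)\le\F(u)-\varepsilon s\qquad(u\in\Sigma,\ 0\le s\le\tau).
\end{equation}
Define
$$
s(u)=\tau\max\left\{0,\,1-\frac{|\F(u)-b|}{\varepsilon}\right\},\qquad
\eta(u)=u+s(u)(Pu-u),\qquad\delta=\frac{\varepsilon\tau}{4}.
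$$
The map $\eta$ is continuous, and it takes values in $K$ by convexity. The step $s(u)$ vanishes when $|\F(u)-b|\ge\varepsilon$. This gives $(i)$ and, together with \eqref{drop}, also $(ii)$.

If $\F(u)<b-\delta$, then $(iii)$ follows from $(ii)$. If $|\F(u)-b|\le\delta$, then $s(u)\ge\tau/2$, and \eqref{drop} gives $\F(\eta(u))\le b+\delta-\varepsilon\tau/2=b-\delta$.
\end{proof}

\section{Proof of the minimax theorem}\label{sec:mm}

\begin{proof}[Proof of Theorem \ref{minimax}]
The set $U=\{u\in K:|\bar u|<\rho\}$ is bounded, and the inclusion $Q\to K$ belongs to $\G$. With $(S_1)$ and $(S_3)$, this gives $-\infty<d<m\le c<\infty$. By Lemma \ref{descent}$(i)$, it suffices to show that $d$ and $c$ are actions of fixed points of $P$.

\smallskip
\noindent\textsc{Step} 1: \emph{the level $d$.} If no fixed point has action $d$, apply Lemma \ref{deformation} with $b=d$ and $\varepsilon_0=1$. Choose $u\in U$ with $\F(u)<\min\{m,d+\delta\}$. On the segment from $u$ to $\eta(u)$ we have $\F<m$, so by $(S_2)$ this segment contains no loop $v$ with $|\bar v|=\rho$. Hence $\eta(u)\in U$. But $\F(\eta(u))\le d-\delta$, contrary to the definition of $d$.

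\smallskip
\noindent\textsc{Step} 2: \emph{the level $c$.} If no fixed point has action $c$, apply Lemma \ref{deformation} with $b=c$ and $\varepsilon_0=c-\max_A\F>0$. Choose $\gamma\in\G$ with $\max_Q\F\circ\gamma\le c+\delta$. Since $\eta$ fixes every point of $A$, we have $\eta\circ\gamma\in\G$. But $\max_Q\F\circ\eta\circ\gamma\le c-\delta$, contrary to the definition of $c$.
\end{proof}

\end{document}
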